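\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lac}{\mathrm{lac}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Power weights on Heisenberg and M\'etivier groups]{Sharp power weights for spherical maximal functions on Heisenberg and M\'etivier groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, endpoints included, all powers of the homogeneous norm that are admissible $L^p$ weights for the Nevo--Thangavelu spherical maximal operator on the Heisenberg groups $\HH^n$, $n\ge 2$. On general M\'etivier groups of horizontal dimension at least four we decide every pair of exponents, with one exception when the center has dimension at least three. For the lacunary operator and $1<p<\infty$ we obtain a full characterization on all M\'etivier groups.
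\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$, $m\ge 1$, and let $G=\R^d\times\R^m$ carry the group law
\[
(x,u)(y,v)=(x+y,\,u+v+[x,y]),
\]
where $[\cdot,\cdot]:\R^d\times\R^d\to\R^m$ is bilinear and skew-symmetric. For $\mu\in\R^m$ define the skew-symmetric matrix $J_\mu$ by $\mu\cdot[x,y]=J_\mu x\cdot y$. We assume that $G$ is a \emph{M\'etivier group}, which means that $J_\mu$ is invertible for $\mu\neq0$. Then $d$ is even and $m\le d-1$. This class contains all groups of Heisenberg type, and the case $d=2n$, $m=1$ is the Heisenberg group $\HH^n$.

With $\sigma$ the normalized measure on $S^{d-1}$, the horizontal spherical means are
\[
A_tf(x,u)=\int f(x+t\omega,\,u+t[x,\omega])\,d\sigma(\omega).
\]
They are averages over surfaces of codimension $m+1$. We consider the maximal functions
\[
Mf=\sup_{t>0}|A_tf|,\qquad M_{\lac}f=\sup_{l\in\Z}|A_{2^l}f|.
\]
The operator $M$ was introduced on $\HH^n$ by Nevo and Thangavelu \cite{NeT}. M\"uller and Seeger \cite{MS} proved that for $d\ge4$ it is bounded on $L^p(G)$ when $p>\frac d{d-1}$; on $\HH^n$ this was found independently by Narayanan and Thangavelu \cite{NaT}. The operator $M_\lac$ is bounded on $L^p(G)$ for all $p>1$ and $d\ge 2$. See \cite{BHRT,RSS} for $\HH^n$, and Govindan Sheri, Hickman and Wright \cite{GHW} for a general theorem on homogeneous groups which covers these spheres. Thus the unweighted ranges are the same as in $\R^d$ and do not depend on the center.

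Let $\|(x,u)\|=\max\{|x|,|u|^{1/2}\}$ and $w_\alpha(g)=\|g\|^\alpha$. Our aim is to find all $p$ and $\alpha$ such that
\begin{equation}\label{eq:main}
\int_G|Mf|^p\,w_\alpha\lesssim\int_G|f|^p\,w_\alpha .
\end{equation}
Every other homogeneous norm, such as the Kor\'anyi norm, leads to the same inequality. To state the answer, put
\[
N=d+m-1
\]
and
\begin{align*}
L_0(p)&=-N, & U_1(p)&=N(p-1)-1,\\
L_1(p)&=1-N-(d-m)(p-1), & U_2(p)&=2(d-1)(p-1)-2,\\
L_2(p)&=2-N-(2d-2-m)(p-1).
\end{align*}
Let $L=\max\{L_0,L_1,L_2\}$ and $U=\min\{U_1,U_2\}$. Then $L(p)=-N$ exactly when $p\ge p_*$, where
\[
p_*=1+\tfrac{2}{2d-3}\quad\text{if }m=1,\qquad p_*=1+\tfrac1{d-m}\quad\text{if }m\ge2 .
\]

\begin{thm}\label{thm:main}
Let $d\ge4$ and $1\le p<\infty$.
\begin{itemize}
\item[(i)] If $M$ is bounded on $L^p(w_\alpha)$, then $p>\frac d{d-1}$ and $L(p)\le\alpha<U(p)$.
\item[(ii)] If $p>\frac d{d-1}$ and $L(p)<\alpha<U(p)$, then $M$ is bounded on $L^p(w_\alpha)$.
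\item[(iii)] Let $p>\frac d{d-1}$ and $\alpha=L(p)$. Then $M$ is unbounded on $L^p(w_\alpha)$ if $p=p_*$, and also if $m=d-1$ and $p\ge2$. It is bounded in all other cases, except possibly when $m\ge3$ and $p=\frac{d-1}{d-2}$.
\end{itemize}
\end{thm}

For $m\ge3$ we do not know what happens at the single pair $(p,\alpha)$ left out in (iii). For $m\le2$ nothing is left out. In particular we have the following characterization.

\begin{corollary}\label{cor:heis}
Let $n\ge2$ and $1\le p<\infty$. On $\HH^n$, inequality \eqref{eq:main} holds if and only if $p>\frac{2n}{2n-1}$, $(p,\alpha)\ne(\frac{4n-1}{4n-3},-2n)$, and
\begin{align*}
\alpha&\ge\max\{-2n,\ 2-2n-(4n-3)(p-1)\},\\
\alpha&<\min\{2n(p-1)-1,\ (4n-2)(p-1)-2\}.
\end{align*}
\end{corollary}

The same estimates settle the lacunary problem.

\begin{thm}\label{thm:lac}
Let $d\ge2$ and $1<p<\infty$. If $m\le d-2$, then $M_\lac$ is bounded on $L^p(w_\alpha)$ if and only if $-N\le\alpha<N(p-1)$. If $m=d-1$, it is bounded if and only if $-N<\alpha<N(p-1)$.
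\end{thm}

Theorem \ref{thm:lac} includes $\HH^1$, but Theorem \ref{thm:main} does not. For the unweighted full maximal operator on $\HH^1$ see the recent preprint \cite{H1}.

Let us compare these statements with earlier work. In $\R^d$, Duoandikoetxea and Vega \cite{DV} proved that for $p>\frac d{d-1}$ the spherical maximal operator is bounded on $L^p(|x|^\alpha)$ if $1-d<\alpha<(d-1)(p-1)-1$, and that only $\alpha=1-d$ could be added to this range. They also found the exact lacunary range $1-d\le\alpha<(d-1)(p-1)$. The value $\alpha=1-d$ is in fact admissible for the full operator. This is due to Lee \cite{Lee} for $p\ge2$, and to Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS} for $p<2$; the latter paper also reports independent work of Basak, Choudhary, Shen and Spector. General sets of radii in $\R^d$ were studied by Duoandikoetxea and Seijo \cite{DS}, and the sharp range for them, up to endpoints, was found by Fraccaroli, Roos and Seeger \cite{FRS}.

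On $\HH^n$, weighted estimates for $M$ and $M_\lac$ were obtained through sparse domination by Bagchi, Hait, Roncal and Thangavelu \cite{BHRT}, who expected their bounds for $M$ to be far from optimal. Roos, Seeger and Srivastava \cite{RSS} then found the essentially sharp $L^p$ improving estimates and the corresponding sparse bounds. Even these do not give the sharp power weights; see \S\ref{sec:examples}. For lacunary operators on homogeneous groups, further weighted bounds, with applications to power weights, are due to Ghosh and Singh \cite{GS}. Theorem \ref{thm:main} shows that the answer cannot be obtained by adjusting the dimension in the Euclidean formula. On $\HH^n$ both ends of the range of $\alpha$ have a kink, and the lower endpoint is admissible everywhere except at its kink.

As in \cite{DV,DS,FRS}, we estimate each frequency piece of the operator on a ball of radius $\rho$ about the origin, after dividing the radii into intervals of length $\rho$. On $G$ such a ball has central width $\rho^2$, while the spheres centered in it spread over a central range of size $\rho$. The main task is to find how much is gained from this extra localization. We do this in Lemma \ref{lem:trace}, using a first order system satisfied by the moments of the spherical means. The examples are given in \S\ref{sec:lower} and the positive results are proved in \S\ref{sec:upper}.

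\subsection*{Notation}
The constants implied by $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$ may depend on $G$ and on the exponents. We put
\[
B_\rho=\{(x,u):|x|\le\rho,\ |u|\le\rho^2\},\qquad \fM f=\sup_{1\le t\le2}|A_tf| .
\]
The \emph{sphere} with center $(x,u)$ and radius $t$ is the set
\[
\{(y,v):|y-x|=t,\ v=u+[x,y]\}
\]
over which $A_tf(x,u)$ averages $f$. Since $A_t$ is positive, it suffices to prove bounds for $M$, $M_\lac$ and $\fM$ on test functions. They extend to Borel functions by monotone convergence and the use of lower semicontinuous majorants.

\section{Preliminaries}

\subsection{Spheres passing near the origin}
The M\'etivier condition gives $|J_\mu x|\approx|\mu||x|$. Since $J_\mu x\perp x$, we also have
\begin{equation}\label{eq:invert}
|(\tau I+J_\mu)x|\approx(|\tau|+|\mu|)|x|,\qquad\tau\in\R .
\end{equation}
For $x\neq0$ let $V_x=\{J_\mu x:\mu\in\R^m\}$, an $m$-dimensional subspace of $x^\perp$. The map $y\mapsto[x,y]$ vanishes on $V_x^\perp$. Since $\mu\cdot[x,J_\mu x]=|J_\mu x|^2$, it is an isomorphism from $V_x$ to $\R^m$, with
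\begin{equation}\label{eq:iso}
|[x,y]|\approx|x||y|,\qquad y\in V_x .
\end{equation}

\begin{lemma}\label{lem:geom}
Let $0<\rho\le1/4$. Then $\fM\one_{B_\rho}\lesssim\rho^N$ everywhere. Moreover, there is $c>0$ such that $A_1\one_{B_\rho}(x,u)\gtrsim\rho^N$ whenever $||x|-1|\le c\rho$ and $|u|\le c\rho$.
\end{lemma}

\begin{proof}
Suppose that the sphere with center $(x,u)$ and radius $t\in[1,2]$ meets $B_\rho$. Then $3/4\le|x|\le9/4$, and $\{y:|y-x|=t,\ |y|\le\rho\}$ is a Lipschitz graph over a subset of $x^\perp$. Let $y'$ be the projection of $y$ to $x^\perp$, so that $[x,y]=[x,y']$. By \eqref{eq:iso}, the condition $|u+[x,y']|\le\rho^2$ confines the $V_x$-component of $y'$ to a set of diameter $O(\rho^2)$. The other $d-1-m$ components are $O(\rho)$. This gives the bound $\rho^{2m}\rho^{d-1-m}=\rho^N$.

For the second assertion, the solution $y'\in V_x$ of $u+[x,y']=0$ has size $O(c\rho)$. If $c$ is small, the set of $y'\in x^\perp$ with $|y'|\le\rho/2$ and $|u+[x,y']|\le\rho^2$ therefore has measure $\gtrsim\rho^N$. For each such $y'$ the point $y=y'+(|x|-\sqrt{1-|y'|^2})\,x/|x|$ satisfies $|y-x|=1$ and $|y|\le\rho$.
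\end{proof}

\subsection{Reduction to one scale}
The operator $M$ commutes with left translations and with the dilations $(x,u)\mapsto(sx,s^2u)$. The same holds for $M_\lac$ with $s\in2^\Z$. Part (a) of the next lemma is the analogue of \cite[Lemma 4]{DS}.

\begin{lemma}\label{lem:reduction}
Let $(T,T_0)$ be $(M,\fM)$ or $(M_\lac,A_1)$, and suppose that $T$ is bounded on $L^p(G)$. Then $T$ is bounded on $L^p(w_\alpha)$ under either of the following conditions.
\begin{itemize}
\item[(a)] $\alpha<0$ and $\int_{B_1}|T_0f|^pw_\alpha\lesssim\|f\|_p^p$.
\item[(b)] $\alpha>0$, and for some $\beta>\alpha$ we have $\|T_0f\|_p^p\lesssim\rho^\beta\|f\|_p^p$ whenever $\rho\le1/4$ and $f$ is supported in $B_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_l$ be the dilate of $T_0$ in which the radii are multiplied by $2^l$. If $h$ lies on the sphere with center $g$ and radius $t$, then each of $\|g\|$, $\|h\|$, $t$ is at most a constant times the sum of the other two.

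(a) If $t\le2\|g\|$, then $w_\alpha(g)\lesssim w_\alpha(h)$. So these radii contribute at most $CT(w_\alpha^{1/p}|f|)(g)$ to $w_\alpha(g)^{1/p}Tf(g)$. If $t>2\|g\|$ and $2^l\le t<2^{l+1}$, then $g\in B_{2^l}$ and $h$ belongs to $\Omega_l=\{2^{l-1}\le\|h\|\le C2^l\}$. By scaling and the hypothesis,
\[
\sum_l\int_{B_{2^l}}|T_l(f\one_{\Omega_l})|^pw_\alpha\lesssim\sum_l2^{l\alpha}\|f\one_{\Omega_l}\|_p^p\lesssim\|f\|_{L^p(w_\alpha)}^p .
\]

(b) Let $D_l=B_{2^l}\setminus B_{2^{l-1}}$ and $f_l=f\one_{D_l}$, and let $k_0$ be a large constant. On $D_l$ we have
\[
w_\alpha^{1/p}\,T\Big(\sum_{k<k_0}f_{l-k}\Big)\lesssim T(w_\alpha^{1/p}|f|).
\]
If $k\ge k_0$, then $A_tf_{l-k}$ vanishes on $D_l$ unless $t\approx2^l$. Hence scaling and the hypothesis give
\[
\|\one_{D_l}Tf_{l-k}\|_{L^p(w_\alpha)}\lesssim2^{-k(\beta-\alpha)/p}\|f_{l-k}\|_{L^p(w_\alpha)} .
\]
Take the $\ell^p$ norm in $l$ and sum over $k\ge k_0$.
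\end{proof}

\section{Examples of boundedness ranges}\label{sec:examples}

\subsection{Heisenberg groups}
If $m=1$, then $L_1(p)<L_0(p)$ for $p>\frac d{d-1}$, so Corollary \ref{cor:heis} follows from Theorem \ref{thm:main}. On $\HH^2$ the conditions are
\[
p>\tfrac43,\qquad\max\{-4,\,3-5p\}\le\alpha<\min\{4p-5,\,6p-8\},
\]
with the point $(p,\alpha)=(\frac75,-4)$ removed.

For comparison, the sparse bounds of \cite{RSS} combined with \cite{BFP} give the weights in $A_{p/p_1}\cap RH_{(q/p)'}$, where $p_1<p<q$ and $(1/p_1,1/q)$ lies in the quadrilateral of \cite[Theorem 1.1]{RSS}. In that quadrilateral $p_1/q\ge\frac2{2n+1}$. Since $w_\alpha\in RH_s$ requires $s\alpha>-(2n+2)$, this method only reaches exponents
\[
\alpha>-2n+\tfrac2{2n+1},
\]
however large $p$ is.

\subsection{The quaternionic Heisenberg group}
Let $d=4$ and $m=3$. For $p>4/3$ we have $U(p)=6p-8$, and all three lower bounds occur:
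\[
L(p)=\begin{cases}-1-3p&\text{if }\frac43<p\le\frac32,\\ -4-p&\text{if }\frac32\le p\le2,\\ -6&\text{if }p\ge2.\end{cases}
\]
The endpoint $\alpha=L(p)$ is admissible for $p\in(\frac43,\frac32)\cup(\frac32,2)$ and is not admissible for $p\ge2$.

\section{Lower bounds}\label{sec:lower}

Here we prove the negative statements in Theorems \ref{thm:main} and \ref{thm:lac}. Throughout, $e$ is a fixed unit vector in $\R^d$ and $\rho=2^{-K}$ with $K$ large. We shall use that for $s>0$ and any finite family of sets $F_\delta$ indexed by dyadic numbers,
\begin{equation}\label{eq:geometric}
\Big(\sum_\delta\delta^{-s}\one_{F_\delta}\Big)^p\lesssim\sum_\delta\delta^{-sp}\one_{F_\delta}.
\end{equation}
Indeed, the sum on the left is comparable to its largest term.

\subsection{The condition $\alpha\ge L_0(p)$}\label{sec:L0}
Let $F=\{(y,v):||y|-1|\le\rho,\ |v|\le C\rho\}$. If $C$ is large, then $A_1\one_F(x,u)=1$ for $|x|\le\rho$, $|u|\le\rho$. Thus the boundedness of $A_1$ on $L^p(w_\alpha)$ implies
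\[
\rho^d\int_{\rho^2\le|u|\le\rho}|u|^{\alpha/2}\,du\lesssim\rho^{m+1}.
\]
The left side is $\gtrsim\rho^{d+2m+\alpha}$, so $\alpha\ge-N$. If $m=d-1$ and $\alpha=-N=-2m$, the inequality becomes $K\rho^d\lesssim\rho^d$, which is false. These conclusions apply to both $M$ and $M_\lac$.

\subsection{The condition $\alpha<U_1(p)$}
By \S\ref{sec:L0} we may assume $\alpha\ge -N$, so that $\one_{B_1}\in L^p(w_\alpha)$. Rescaling Lemma \ref{lem:geom} gives, for $t\ge4$,
\[
A_t\one_{B_1}(x,u)\gtrsim t^{-N}\qquad\text{if }||x|-t|\le c,\ |u|\le ct .
\]
If $M$ is bounded, we take $t=|x|$ and obtain $\int_{|x|\ge4}|x|^{m+\alpha-Np}\,dx<\infty$. This means $\alpha<U_1(p)$. If $M_\lac$ is bounded, we take $t=2^l$. The corresponding sets are disjoint and have measure $\approx2^{lN}$, so $\sum_{l\ge2}2^{l(N+\alpha-Np)}<\infty$. This means $\alpha<N(p-1)$.

\subsection{The conditions $p>\frac d{d-1}$ and $\alpha<U_2(p)$}
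We use a variant of Stein's example \cite{Stein}. Let $\Pi$ be the orthogonal projection to $V_e$. For dyadic $\delta\in[\rho^2,\rho]$ let
\[
F_\delta=\{(y,v):|\Pi y|\le2\rho,\ |y-\Pi y|\le\delta,\ |v|\le C\delta\}.
\]
Then $|F_\delta|\approx\rho^m\delta^d$, and $\|h\|\lesssim\delta^{1/2}$ for $h\in F_\delta$. Let
\[
X=\{(x,u):|x-e|\le c,\ |u|\le c\rho\}
\]
with $c$ small. For $(x,u)\in X$ there is $y_0\in V_e$ with $|y_0|\le\rho$ and $u+[x,y_0]=0$. Consider the sphere with center $(x,u)$ and radius $t=|x-y_0|$. Its points $(y,v)$ with $|y-y_0|\le\delta$ belong to $F_\delta$. Thus $A_t\one_{F_\delta}(x,u)\gtrsim\delta^{d-1}$, with the same $t$ for all $\delta$.

It follows that $f=\sum_\delta\delta^{1-d}\one_{F_\delta}$ satisfies $Mf\gtrsim K$ on $X$. Note that $d-(d-1)p=-U_2(p)/2$. If \eqref{eq:main} holds with $\alpha\ge0$, we get from \eqref{eq:geometric}
\begin{equation}\label{eq:U2}
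K^p\lesssim\sum_{\rho^2\le\delta\le\rho}\delta^{(\alpha-U_2(p))/2}.
\end{equation}
We may also translate $f$ and $X$ by a central element of norm one, after which the weight is $\approx1$ on all the sets involved. So \eqref{eq:main}, for any $\alpha$, implies \eqref{eq:U2} with $\alpha$ replaced by $0$. This rules out $1\le p\le\frac d{d-1}$. For $p>\frac d{d-1}$ we have $U_2(p)>0$, and \eqref{eq:U2} rules out $\alpha\ge U_2(p)$.

\subsection{The conditions $\alpha\ge L_1(p)$, $\alpha\ge L_2(p)$ and the exponent $p_*$}
Let $\xi\in\{e,2e\}$. For $|x|\le\rho$ define the radius $t(x)>0$ by
\[
t(x)^2=1+|x|^2-2x\cdot\xi .
\]

\begin{lemma}\label{lem:example}
Let $0<\delta\le\rho^{1/2}$. Let $\Sigma$ be a $\delta$-separated set of points of the form $y=(I+J_\mu)^{-1}\xi$, each satisfying
\begin{equation}\label{eq:Sigma}
||y|-1|+\rho|\mu|\lesssim\delta .
\end{equation}
Then there is a compact set $F\subset\{h:\|h\|\approx1\}$ such that
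\[
|F|\lesssim\rho^{m+1}\delta^d\,\#\Sigma,\qquad A_{t(x)}\one_F(x,u)\gtrsim\delta^{d-1}\,\#\Sigma\quad\text{for }(x,u)\in B_\rho .
\]
\end{lemma}

\begin{proof}
For $y\ne0$ define $\mu(y)\in\R^m$ by requiring that $J_{\mu(y)}y$ be the orthogonal projection of $\xi$ to $V_y$. Put $q(y)=y+J_{\mu(y)}y-\xi$. Both functions are smooth. If $y=(I+J_\mu)^{-1}\xi$, then $\mu(y)=\mu$ and $q(y)=0$, because $y\perp V_y$.

Let $(x,u)\in B_\rho$. For every $y$,
\begin{equation}\label{eq:sphere}
|y-x|^2-t(x)^2=|y|^2-1-2x\cdot(y-\xi).
\end{equation}
For $y\in\Sigma$ we have $y-\xi=-J_\mu y$, so this expression is $O(\delta)$ by \eqref{eq:Sigma}. Let $Y$ be the closed $C\delta$-neighborhood of $\Sigma$, with $C$ large. Then $Y$ meets $\{y:|y-x|=t(x)\}$ in a set of surface measure $\gtrsim\delta^{d-1}\#\Sigma$. On $Y$ we have $|q(y)|+\rho|\mu(y)|\lesssim\delta$.

Define
\[
\Psi(y,v)=\tfrac12(|y|^2-1)-\mu(y)\cdot v .
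\]
Suppose that $|y-x|=t(x)$ and $v=u+[x,y]$. Using \eqref{eq:sphere} and $\mu\cdot[x,y]=-x\cdot J_\mu y$, we find
\[
\Psi(y,v)=x\cdot q(y)-\mu(y)\cdot u .
\]
For $y\in Y$ this is $O(\rho\delta)$. Hence the lower bound in the lemma holds for
\[
F=\{(y,v):y\in Y,\ |v|\le C'\rho,\ |\Psi(y,v)|\le C'\rho\delta\}
\]
with $C'$ large. For fixed $v$ with $|v|\le C'\rho$ we have $\nabla_y\Psi=y+O(\rho)$ on $Y$. So in each of the balls forming $Y$, the condition on $\Psi$ defines a set of measure $O(\delta^{d-1}\cdot\rho\delta)$. This gives the bound for $|F|$.
\end{proof}

We make two choices of $\Sigma$. In both we use that $\mu(\cdot)$ is Lipschitz near the unit sphere, so that $C\delta$-separated values of $\mu$ give $\delta$-separated points $y$.

\smallskip
(A) Let $\xi=2e$ and $\rho\le\delta\le\rho^{1/2}$. By \eqref{eq:invert} and continuity, every ray from the origin in $\R^m$ contains a point $\mu$ with $|\mu|\approx1$ and $|(I+J_\mu)^{-1}\xi|=1$. Taking a $C\delta$-separated family of rays, we get $\delta^{d-1}\#\Sigma\approx\delta^s$ with $s=d-m$.

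\smallskip
(B) Let $\xi=e$ and $\rho^2\le\delta\le\rho^{1/2}$. If $y=(I+J_\mu)^{-1}e$, then $|y|^2=1-|J_\mu y|^2$. Thus \eqref{eq:Sigma} holds whenever $|\mu|\le\delta^{1/2}$. Taking a $C\delta$-separated family of such $\mu$, we get $\delta^{d-1}\#\Sigma\approx\delta^s$ with $s=d-1-m/2$.

\smallskip
In either case we obtain sets $F_\delta$ with $|F_\delta|\lesssim\rho^{m+1}\delta^{s+1}$ and $A_{t(x)}\one_{F_\delta}\gtrsim\delta^s$ on $B_\rho$. So \eqref{eq:main} implies
\[
\rho^{\alpha+N}\lesssim\delta^{1-s(p-1)} .
\]
Choice (A) with $\delta=\rho$ gives $\alpha\ge L_1(p)$, and choice (B) with $\delta=\rho^2$ gives $\alpha\ge L_2(p)$.

Finally let $p=p_*$ and $\alpha=-N$. Use (A) if $m\ge2$ and (B) if $m=1$, so that $s(p-1)=1$. Let $f=\sum_\delta\delta^{-s}\one_{F_\delta}$, summed over dyadic $\delta\in[\rho,\rho^{1/2}]$. Since $t(x)$ does not depend on $\delta$, we have $Mf\gtrsim K$ on $B_\rho$. By \eqref{eq:geometric},
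\[
\|Mf\|^p_{L^p(w_{-N})}\gtrsim K^p\rho^{m+1},\qquad\|f\|^p_{L^p(w_{-N})}\lesssim K\rho^{m+1}.
\]
Hence \eqref{eq:main} fails.

\section{Upper bounds}\label{sec:upper}

We assume $d\ge4$ until \S\ref{sec:lac}. The positive statements in Theorem \ref{thm:main} will follow from two local estimates.

\begin{proposition}\label{prop:neg}
Let $\frac d{d-1}<p\le2$. The inequality
\[
\int_{B_1}|\fM f|^pw_\alpha\lesssim\|f\|_p^p
\]
holds for $L(p)<\alpha<0$. It also holds for $\alpha=L(p)$, provided that $p\neq p_*$ and, when $m\ge3$, that $p\neq\frac{d-1}{d-2}$.
\end{proposition}

\begin{proposition}\label{prop:pos}
Let $\frac d{d-1}<p<\infty$ and $\beta<U(p)$. If $\rho\le1/4$ and $f$ is supported in $B_\rho$, then $\|\fM f\|_p^p\lesssim\rho^\beta\|f\|_p^p$.
\end{proposition}

Indeed, by Lemma \ref{lem:reduction} and the theorem of M\"uller and Seeger, these propositions cover all cases with $\alpha\ge0$ and all cases with $p\le2$. For $p\ge2$ we have $L(p)=-N$. At $p=2$ we have thus obtained boundedness for $-N<\alpha<0$. If $m\le d-2$ we have also obtained it for $\alpha=-N$, since then $p_*<2$ and $\frac{d-1}{d-2}<2$. Interpolation with $L^\infty$, for a fixed weight, gives the remaining cases $p>2$, $\alpha<0$.

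Fix $\rho_0\ge1$ such that every sphere of radius at most $2$ which meets $B_1$ has its center in $B_{\rho_0}$. From now on $0<\rho\le\rho_0$. Let $\sum_{j\ge0}P_j=I$ be a standard \emph{Euclidean} Littlewood--Paley decomposition on $\R^{d+m}$. For $j\ge1$ the multiplier of $P_j$ is supported where the frequency has length in $[2^{j-1},2^{j+1}]$. We write
\[
\lambda=2^j,\qquad\Lambda=\rho\lambda .
\]

\subsection{Estimates in $L^1$ and $H^1$}
Define
\[
b_1(\rho,\lambda)=\rho^N\min\{\rho\lambda,(\rho\lambda)^{m+1}\}.
\]
For $z\in\R^{d+m}$ and $\delta>0$ let $\Phi_{z,\delta}=\delta^{-d-m}(1+|\cdot-z|/\delta)^{-d-m-1}$. By an \emph{atom of radius $\delta$} we mean a function $\fa$ supported in a Euclidean ball $D$ of radius $\delta$, with $|\fa|\le|D|^{-1}$ and $\int\fa=0$.

\begin{lemma}\label{lem:L1}
We have
\begin{equation}\label{eq:Phi}
\|\fM\Phi_{z,\delta}\|_\infty\lesssim\delta^{-m-1},\qquad\|\fM\Phi_{z,\delta}\|_{L^1(B_\rho)}\lesssim b_1(\rho,1/\delta).
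\end{equation}
Consequently $\|\fM P_jf\|_{L^1(B_\rho)}\lesssim b_1(\rho,\lambda)\|f\|_1$, and for every atom $\fa$ of radius $\delta$,
\begin{equation}\label{eq:atom}
\|\fM P_j\fa\|_{L^1(B_\rho)}\lesssim\min\{\lambda\delta,(\lambda\delta)^{-1}\}\,b_1(\rho,\lambda).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi_{z,\delta}\lesssim\sum_{i\ge0}2^{-i}|D_i|^{-1}\one_{D_i}$, where $D_i$ is the ball of radius $2^i\delta$ about $z=(y_0,v_0)$. The bounds in \eqref{eq:Phi} decrease with $\delta$, so it suffices to prove them for $|D_0|^{-1}\one_{D_0}$.

Clearly $\fM\one_{D_0}\lesssim\delta^{d-1}$. This gives the first bound, and it gives the second when $\delta\ge\rho$. Let $\delta<\rho$. If $(x,u)\in B_\rho$ and $\fM\one_{D_0}(x,u)\neq0$, then
\[
|u+[x,y_0]-v_0|\lesssim\delta .
\]
The set of such $(x,u)$ has measure $O(\rho^{d+m}\delta^m)$. For $\rho>1/4$ this is seen by fixing $x$. For $\rho\le1/4$ the set is empty unless $|y_0|\ge1/2$, and we fix $u$ and apply \eqref{eq:iso} to $x\mapsto[x,y_0]$. Multiplying by $\delta^{-m-1}$ we obtain $\rho^{N+1}/\delta$, which proves \eqref{eq:Phi}.

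The kernel of $P_j$ is $O(\Phi_{0,1/\lambda})$, so the $L^1$ bound follows. For an atom centered at $z$ we have $|P_j\fa|\lesssim\lambda\delta\,\Phi_{z,1/\lambda}$ if $\lambda\delta\le1$, and $|P_j\fa|\lesssim\Phi_{z,\delta}$ if $\lambda\delta\ge1$. Since $b_1(\rho,\lambda)/\lambda$ is nondecreasing in $\lambda$, we get \eqref{eq:atom}.
\end{proof}

\subsection{Estimates in $L^2$}
In the next two lemmas $\lambda\ge2$, and $f$ is a Schwartz function whose Euclidean Fourier transform is supported in $\{\lambda/2\le|(\eta,\mu)|\le2\lambda\}$. For a polynomial $a$ on $\R^d$ let
\[
A^af(x,u,t)=\int f(x+t\omega,u+t[x,\omega])\,a(\omega)\,d\sigma(\omega).
\]
Constants may depend on $a$. Put $f_\mu(y)=\int f(y,v)e^{-i\mu\cdot v}\,dv$, which vanishes for $|\mu|>2\lambda$. The Fourier transform of $A^af$ in $u$ is
\[
S^a_\mu(x,t)=\int f_\mu(x+t\omega)\,e^{itJ_\mu x\cdot\omega}a(\omega)\,d\sigma(\omega).
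\]

We first localize in the horizontal variable only. For $\rho\approx1$ the following is a form of the space-time $L^2$ estimates in \cite{Kim,RSS}. The factor $\rho$ comes from the local smoothing effect for the Schr\"odinger equation (see \cite{KPV}), whose short proof we include.

\begin{lemma}\label{lem:energy}
For every $\mu$,
\[
\int_{1/2}^3\int_{|x|\le\rho}\big(|S^a_\mu|^2+\lambda^{-2}|\partial_tS^a_\mu|^2\big)\,dx\,dt\lesssim\rho\lambda^{1-d}\|f_\mu\|_2^2 .
\]
\end{lemma}

\begin{proof}
Differentiation in $t$ gives a sum of terms of the same form, with $a$ replaced by $\omega_ia$, with $f$ replaced by a first derivative of $f$, and with coefficients which are bounded functions of $x$. So it suffices to treat $S^a_\mu$.

Let $\psi\in C_c^\infty((\frac14,4))$ equal $1$ on $[\frac12,3]$, and put $\gamma(z)=\psi(|z|)a(z/|z|)$. Apply Plancherel's theorem to $t^{d-2}\psi(t)S^a_\mu(x,t)$ in the variable $t^2/2$. By polar coordinates,
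\[
\int_{1/2}^3|S^a_\mu(x,t)|^2\,dt\lesssim\int_\R|H(x,\tau)|^2\,d\tau,
\]
where
\[
H(x,\tau)=\int e^{i(\tau I+J_\mu)x\cdot y-i\tau|y|^2/2}\,\gamma(y-x)f_\mu(y)\,dy .
\]
If $|\tau|+|\mu|\le c\lambda$ with $c$ small, then $\widehat{f_\mu}$ is supported where $|\eta|\approx\lambda$. We insert the Fourier inversion formula for $f_\mu$ and integrate by parts in $y$. This gives $|H(x,\tau)|\lesssim\lambda^{-d}\|f_\mu\|_2$, which is acceptable.

Now consider those $\tau$ with $R\le|\tau|+|\mu|\le2R$, where $R\ge c\lambda$. We claim that they contribute $O(\rho R^{1-d}\|f_\mu\|_2^2)$. Summing over dyadic $R$ then finishes the proof. Let
\[
E\varphi(\xi,\tau)=\int e^{i\xi\cdot y-i\tau|y|^2/2}\varphi(y)\,dy .
\]
Expand $\gamma(y-x)$ by Fourier inversion, use Minkowski's inequality, and substitute $\xi=(\tau I+J_\mu)x$. By \eqref{eq:invert} the Jacobian is $\approx R^d$, and the claim reduces to
\begin{equation}\label{eq:kato}
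\int_{|\tau|\le2R}\int_{|\xi|\le C\rho R}|E\varphi|^2\,d\xi\,d\tau\lesssim\rho R\,\|\varphi\|_2^2 .
\end{equation}
Here $\varphi$ is a modulation of $f_\mu$. When $\rho\le1/8$, the support of $\gamma$ allows us to restrict $\varphi$ to $\{|y|\ge1/8\}$.

For $\rho>1/8$, \eqref{eq:kato} follows from Plancherel's theorem in $\xi$. For $\rho\le1/8$, split $\varphi$ into $2d$ pieces, on each of which some coordinate, say $y_1$, has a fixed sign and satisfies $|y_1|\gtrsim1$. On such a piece the map $y\mapsto(|y|^2/2,y_2,\dots,y_d)$ is injective with Jacobian $\gtrsim1$. Plancherel's theorem in $(\tau,\xi_2,\dots,\xi_d)$ gives the bound $C\|\varphi\|_2^2$ for each fixed $\xi_1$. Integration over $|\xi_1|\le C\rho R$ yields \eqref{eq:kato}.
\end{proof}

The next lemma measures the further gain from the restriction $|u|\le\rho^2$. For $\Lambda\ge1$ define
\[
\Gamma(\rho,\lambda)=\begin{cases}\min\{\rho\Lambda^{1/2},\,1\}&\text{if }m=1,\\ \min\{\rho^m\Lambda^{m-1},\,\rho^2\Lambda,\,1\}&\text{if }m\ge2.\end{cases}
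\]

\begin{lemma}\label{lem:trace}
If $\Lambda\ge1$, then
\[
\int_1^2\int_{B_\rho}|A^af|^2\,dx\,du\,dt\lesssim\rho\lambda^{1-d}\,\Gamma(\rho,\lambda)\,\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
With $1$ in place of $\Gamma$, this follows from Lemma \ref{lem:energy} and Plancherel's theorem in $u$. So we may assume $\rho\le1/8$. We may also assume that $a$ is homogeneous.

\smallskip
\emph{Step 1: a first order system.} For a homogeneous polynomial $a$ of degree $\nu$ we have the vector identity
\begin{equation}\label{eq:system}
\nabla_xS^a_\mu=(\partial_t-itJ_\mu)S^{\omega a}_\mu-i(J_\mu x)S^a_\mu+t^{-1}\big((d-1+\nu)S_\mu^{\omega a}-S_\mu^{\nabla a}\big).
\end{equation}
To see this, let $W=f_\mu(x+t\omega)e^{itJ_\mu x\cdot\omega}$, regarded as a function of $\omega\in\R^d$. Then
\[
\nabla_\omega W=t\big(\nabla_xW+it(J_\mu\omega)W+i(J_\mu x)W\big),\qquad\omega\cdot\nabla_\omega W=t\,\partial_tW .
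\]
Now \eqref{eq:system} follows by taking $\phi=Wa$ in the divergence formula on the sphere,
\[
\int\big(\nabla\phi-\omega(\omega\cdot\nabla\phi)\big)\,d\sigma=(d-1)\int\omega\phi\,d\sigma .
\]

\smallskip
\emph{Step 2: freezing the coefficients.} Let $t_0$ run through a maximal $\rho$-separated subset of $[1,2]$. Let $\chi\in C_c^\infty(\R^d\times\R)$ equal $1$ where $|x|,|t|\le1$ and be supported where $|x|,|t|\le2$. Put
\[
Z^a_\mu(x,t)=\chi\big(\tfrac x\rho,\tfrac{t-t_0}\rho\big)S^a_\mu(x,t).
\]
Let $\mathcal E(\mu,t_0)^2$ be the integral over $|x|\le2\rho$, $|t-t_0|\le2\rho$ of the integrand in Lemma \ref{lem:energy}, summed over the polynomials $a$, $\omega_ia$, $\omega_i\omega_{i'}a$ and their first derivatives. By that lemma,
\begin{equation}\label{eq:sumenergy}
\sum_{t_0}\int\mathcal E(\mu,t_0)^2\,d\mu\lesssim\rho\lambda^{1-d}\|f\|_2^2 .
\end{equation}

Fix $t_0$, and let $\widehat Z(\xi,\tau)$ denote the Fourier transform in $(x,t)$. Set
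\[
\kappa(\mu)=\rho^{-1}+\rho|\mu| .
\]
Multiply \eqref{eq:system} by the cutoff. Derivatives of the cutoff are $O(\rho^{-1})$, and on its support $J_\mu x$ and $(t-t_0)J_\mu$ are $O(\rho|\mu|)$. Therefore the functions
\[
\xi\,\widehat Z^{a}_\mu-(\tau I-t_0J_\mu)\widehat Z^{\omega a}_\mu,\qquad \xi\,\widehat Z^{\omega_ia}_\mu-(\tau I-t_0J_\mu)\widehat Z^{\omega\omega_ia}_\mu\quad(1\le i\le d)
\]
are bounded in absolute value by a function $\mathcal R_\mu(\xi,\tau)$ with $\|\mathcal R_\mu\|_2\lesssim\kappa(\mu)\mathcal E(\mu,t_0)$.

Write $\zeta=(\tau,\mu)$ and $\theta=(\tau I-t_0J_\mu)^{-1}\xi\in\R^d$. By \eqref{eq:invert},
\[
|\widehat Z_\mu^{\omega_ia}-\theta_i\widehat Z_\mu^a|+|\widehat Z_\mu^{\omega_i^2a}-\theta_i\widehat Z_\mu^{\omega_ia}|\lesssim\mathcal R_\mu/|\zeta| .
\]
Since $|\omega|=1$ on the sphere, we have $\sum_iZ_\mu^{\omega_i^2a}=Z_\mu^a$. It follows that
\[
\big||\theta|^2-1\big|\,|\widehat Z^a_\mu|\lesssim(1+|\theta|)\,\mathcal R_\mu/|\zeta| .
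\]
Define
\[
\Delta=|\zeta|\,\big||\theta|-1\big|,\qquad\Omega=1+\frac{|\tau|}\lambda+\frac{\Delta}{\kappa(\mu)} .
\]
We have shown that $\Delta|\widehat Z^a_\mu|\lesssim\mathcal R_\mu$. Also $\|\partial_tZ^a_\mu\|_2\lesssim\lambda\mathcal E(\mu,t_0)$, since $\rho^{-1}\le\lambda$. Hence
\begin{equation}\label{eq:Omega}
\iint\Omega^2|\widehat Z^a_\mu|^2\,d\xi\,d\tau\lesssim\mathcal E(\mu,t_0)^2 .
\end{equation}

\smallskip
\emph{Step 3: restriction in the central variable.} Tile $\R^m$ by cubes $Q$ of side $\rho^{-2}$. Majorize the indicator function of $\{|u|\le\rho^2\}$ by a dilated nonnegative Schwartz function whose Fourier transform is supported in $\{|\mu|\le\rho^{-2}\}$. Expanding the square and then using the Cauchy--Schwarz inequality, we get for fixed $(\xi,\tau)$
\begin{align*}
\int_{|u|\le\rho^2}\Big|\int e^{iu\cdot\mu}\widehat Z^a_\mu\,d\mu\Big|^2du&\lesssim\rho^{2m}\sum_Q\Big(\int_Q|\widehat Z^a_\mu|\,d\mu\Big)^2\\
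&\le\rho^{2m}\sup_QI_Q\int\Omega^2|\widehat Z^a_\mu|^2\,d\mu,
\end{align*}
where
\[
I_Q=\int_{Q\cap\{|\mu|\le2\lambda\}}\Omega^{-2}\,d\mu .
\]
We claim that, uniformly in $Q$, $t_0$, $\xi\ne0$ and $\tau$,
\begin{equation}\label{eq:IQ}
\rho^{2m}I_Q\lesssim\begin{cases}\rho\Lambda^{1/2}+\rho^2\Lambda&\text{if }m=1,\\ \rho^2\Lambda\min\{\rho\Lambda,1\}^{m-2}&\text{if }m\ge2.\end{cases}
\end{equation}
The minimum of the right side and $1$ is $O(\Gamma)$. So the lemma follows from \eqref{eq:IQ} by Plancherel's theorem in $(x,t)$, \eqref{eq:Omega} and \eqref{eq:sumenergy}.

\smallskip
\emph{Step 4: proof of \eqref{eq:IQ}.} Fix a unit vector $\vartheta\in\R^m$ and write $\mu=\sqrt s\,\vartheta$, with $0<s\le4\lambda^2$. The symmetric matrix $-t_0^2J_\vartheta^2$ has eigenvalues $c_i\approx1$. In an orthonormal eigenbasis,
\[
|\theta|^2=\sum_{i=1}^d\frac{\xi_i^2}{\tau^2+c_is}.
\]
Thus $|\theta|\approx|\xi|/|\zeta|$ and $-\partial_s|\theta|\approx|\theta|/|\zeta|^2$. We deduce that for every $\eps>0$
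\begin{equation}\label{eq:sublevel}
|\{s\in(0,4\lambda^2]:\Delta\le\eps\}|\lesssim\eps(\lambda+|\tau|).
\end{equation}
Indeed, the points with $|\zeta|\le2\eps$ satisfy $s\le\min\{4\eps^2,4\lambda^2\}\le4\eps\lambda$. The other points of the set lie in the interval on which $\frac12\le|\theta|\le\frac32$. On this interval $|\zeta|\approx|\xi|$ and $-\partial_s|\theta|\approx|\xi|^{-2}$, and the condition $\Delta\le\eps$ gives $||\theta|-1|\lesssim\eps/|\xi|$. These points therefore form a set of measure $O(\eps|\xi|)$. If there are any such points, then $|\xi|\lesssim\lambda+|\tau|$. This proves \eqref{eq:sublevel}.

On each cube $Q$ the function $\kappa$ is comparable to a constant $\kappa_Q$. Put $T_1=1+|\tau|/\lambda$, so that $\Omega\ge T_1$. Applying \eqref{eq:sublevel} to the sets $\{\Omega\le2^{l}T_1\}$, we get
\begin{equation}\label{eq:radial}
\int_0^{4\lambda^2}\one_Q(\sqrt s\,\vartheta)\,\Omega^{-2}\,ds\lesssim\sum_{l\ge0}(2^lT_1)^{-2}\cdot2^lT_1\kappa_Q\cdot\lambda T_1\lesssim\kappa_Q\lambda .
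\end{equation}
We use this together with $d\mu=\frac12|\mu|^{m-2}\,ds\,d\vartheta$.

Suppose first that $Q$ has distance $R\ge\rho^{-2}$ from the origin. Then $|\mu|\approx R$ on $Q$ and $\kappa_Q\approx\rho R$, and the rays meeting $Q$ have angular measure $O((\rho^2R)^{1-m})$. Hence
\[
\rho^{2m}I_Q\lesssim\rho^{2m}(\rho^2R)^{1-m}R^{m-2}\rho R\lambda=\rho^2\Lambda .
\]
Moreover $I_Q=0$ unless $R\le2\lambda$, which forces $\rho\Lambda\ge1/2$. So \eqref{eq:IQ} holds for these cubes.

For the remaining cubes $\kappa_Q\approx\rho^{-1}$, and $|\mu|\lesssim\min\{\lambda,\rho^{-2}\}$ in the domain of integration. If $m\ge2$, then \eqref{eq:radial} gives
\[
\rho^{2m}I_Q\lesssim\rho^{2m}\min\{\lambda,\rho^{-2}\}^{m-2}\lambda/\rho=\rho^2\Lambda\min\{\rho\Lambda,1\}^{m-2}.
\]
If $m=1$, we use $\Omega\ge1$ where $|\mu|\le(\lambda/\rho)^{1/2}$, and \eqref{eq:radial} elsewhere. This gives $\rho^2I_Q\lesssim\rho^2(\lambda/\rho)^{1/2}=\rho\Lambda^{1/2}$, and \eqref{eq:IQ} is proved.
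\end{proof}

We now pass to the maximal function. Define
\[
b_2(\rho,\lambda)=\begin{cases}\rho^N\Lambda^{m+1}&\text{if }\Lambda<1,\\ \rho\lambda^{2-d}\,\Gamma(\rho,\lambda)&\text{if }\Lambda\ge1.\end{cases}
\]
Then for all $j\ge0$ and all Schwartz functions $f$,
\begin{equation}\label{eq:L2}
\|\fM P_jf\|^2_{L^2(B_\rho)}\lesssim b_2(\rho,\lambda)\,\|P_jf\|_2^2 .
\end{equation}
For $\Lambda\ge1$ and $j\ge1$, this follows from the inequality
\[
\sup_{[1,2]}|F|^2\lesssim\lambda\int_1^2|F|^2\,dt+\lambda^{-1}\int_1^2|F'|^2\,dt
\]
and Lemma \ref{lem:trace}. Here we use again that $\partial_tA_tP_jf$ is a combination, with coefficients bounded on $B_{\rho_0}$, of the operators $A^{\omega_i}$ applied to first derivatives of $P_jf$. For $\Lambda<1$ or $j=0$, we use $|P_jf|^2\lesssim\Phi_{0,1/\lambda}*|P_jf|^2$, with Euclidean convolution. By \eqref{eq:Phi} this gives $|\fM P_jf|^2\lesssim\lambda^{m+1}\|P_jf\|_2^2$. Now integrate over $B_\rho$.

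\subsection{Proof of Proposition \ref{prop:pos}}
The function $\fM f$ is supported in $B_{\rho_0}$. Since $f$ is supported in $B_\rho$, we have
\[
\|P_jf\|_2^2\lesssim\min\{1,\rho\lambda\}^d\min\{1,\rho^2\lambda\}^m\|f\|_2^2 .
\]
This follows from Plancherel's theorem and the Cauchy--Schwarz inequality, used in all variables if $\lambda\le\rho^{-1}$ and in the central variables if $\rho^{-1}\le\lambda\le\rho^{-2}$.

Let $p\le2$. We apply Lemma \ref{lem:L1} and \eqref{eq:L2} on $B_{\rho_0}$ and interpolate, which gives
\[
\|\fM P_jf\|_{L^p(B_{\rho_0})}^p\lesssim\lambda^{1-(d-1)(p-1)}\big(\min\{1,\rho\lambda\}^d\min\{1,\rho^2\lambda\}^m\big)^{p-1}\|f\|_p^p .
\]
The factor on the right grows geometrically in $j$ for $\lambda\le\rho^{-1}$, is monotone for $\rho^{-1}\le\lambda\le\rho^{-2}$, and decays geometrically for $\lambda\ge\rho^{-2}$. It equals $\rho^{U_1(p)}$ at $\lambda=\rho^{-1}$ and $\rho^{U_2(p)}$ at $\lambda=\rho^{-2}$. Summing in $j$ we get
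\[
\|\fM f\|_p\lesssim\log(1/\rho)\,\rho^{U(p)/p}\|f\|_p .
\]

For $p>2$ we interpolate the case $p=2$ with the bound $\|\fM f\|_\infty\lesssim\rho^N\|f\|_\infty$ from Lemma \ref{lem:geom}. This yields every exponent $\beta<U(2)+N(p-2)$. The last quantity equals $U_1(p)$ if $m\le d-2$, and $U_2(p)$ if $m=d-1$. \qed

\subsection{Proof of Proposition \ref{prop:neg}}\label{sec:neg}
Write $r=p-1$ and $b_p=b_1^{1-r}b_2^{r}$. Thus
\[
b_p(\rho,\lambda)=\begin{cases}\rho^N\Lambda^{m+1}&\text{if }\Lambda<1,\\ \rho^N\Lambda^{1-(d-1)r}\big(\rho^{-m}\Gamma(\rho,\lambda)\big)^{r}&\text{if }\Lambda\ge1.\end{cases}
\]
Lemma \ref{lem:L1}, \eqref{eq:L2} and interpolation give
\begin{equation}\label{eq:Lp}
\|\fM P_jf\|_{L^p(B_\rho)}^p\lesssim b_p(\rho,\lambda)\|f\|_p^p .
\end{equation}

For $k\ge0$ consider $\phi_k(j)=\log_2b_p(2^{-k},2^j)$ as a function of a real variable $j$. It is continuous, concave and piecewise linear, with the following slopes.
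\[
\begin{array}{c|cccc}
& j\le k&k\le j\le2k&2k\le j\le3k&j\ge3k\\ \hline
m=1&2&1-(d-\frac32)r&1-(d-\frac32)r&1-(d-1)r\\
m\ge2&m+1&1-(d-m)r&1-(d-2)r&1-(d-1)r
\end{array}
\]
The first slope is positive and the last is negative. We have $\phi_k(k)=kL_0(p)$ and $\phi_k(3k)=kL_2(p)$. If $m\ge2$, then also $\phi_k(2k)=kL_1(p)$, while $L_1(p)<L_0(p)$ if $m=1$. Therefore $\max\phi_k=kL(p)$. Summing the $p$-th roots in \eqref{eq:Lp} over $j$, we obtain
\[
\|\fM f\|^p_{L^p(B_{2^{-k}})}\lesssim(1+k)^p\,2^{kL(p)}\|f\|_p^p .
\]
On $B_1$ we have $w_\alpha\lesssim\sum_{k\ge0}2^{-k\alpha}\one_{B_{2^{-k}}}$. This proves the proposition for $\alpha>L(p)$.

Now let $\alpha=L(p)$. Our assumptions on $p$ say precisely that none of the slopes in the table vanishes; note that $p_*=\frac{d-1}{d-2}$ when $m=2$. Hence there are $i\in\{1,2,3\}$ and $\eps>0$ such that
\begin{equation}\label{eq:peak}
b_p(2^{-k},2^{ik+\ell})\le2^{kL(p)}2^{-\eps|\ell|},\qquad k\ge0,\ \ell\in\Z .
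\end{equation}
As in \cite{FLLRS}, we first sum in $k$ with $\ell$ fixed. In place of the bootstrap argument of that paper we use the Euclidean Hardy space $H^1(\R^{d+m})$. We claim that, uniformly in $\ell$,
\begin{equation}\label{eq:vector}
\sum_{k}\frac{\|\fM P_{ik+\ell}f\|^p_{L^p(B_{2^{-k}})}}{b_p(2^{-k},2^{ik+\ell})}\lesssim\|f\|_p^p,
\end{equation}
where the sum runs over $k\ge0$ with $ik+\ell\ge0$.

It suffices to consider finitely many $k$ and to linearize the suprema by measurable functions $t_k:G\to[1,2]$. Abbreviate $b_{q,k}=b_q(2^{-k},2^{ik+\ell})$. On the disjoint union of the balls $B_{2^{-k}}$, put the measure which is $b_{2,k}b_{1,k}^{-2}\,dg$ on the $k$-th ball. Consider the linear operator
\[
Tf(k,g)=b_{1,k}b_{2,k}^{-1}\,A_{t_k(g)}P_{ik+\ell}f(g).
\]
Then
\[
\|Tf\|_q^q=\sum_kb_{q,k}^{-1}\,\|A_{t_k(\cdot)}P_{ik+\ell}f\|_{L^q(B_{2^{-k}})}^q,\qquad1\le q\le2 .
\]
By \eqref{eq:L2} and the almost orthogonality of the $P_j$, we have $\|Tf\|_2\lesssim\|f\|_2$. By \eqref{eq:atom}, an atom $\fa$ of radius $\delta$ satisfies
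\[
\|T\fa\|_1\lesssim\sum_k\min\{2^{ik+\ell}\delta,(2^{ik+\ell}\delta)^{-1}\}\lesssim1 .
\]
As there are finitely many $k$, the operator $T$ is continuous on $L^1$. So the atomic decomposition gives $\|Tf\|_1\lesssim\|f\|_{H^1}$. By the interpolation theorem of Fefferman and Stein \cite{FS}, a linear operator which is bounded from $H^1$ to $L^1$ and from $L^2$ to $L^2$ is bounded from $L^p$ to $L^p$ for $1<p<2$, with norm controlled by the two given norms. This proves \eqref{eq:vector}.

Finally, by Minkowski's inequality, \eqref{eq:peak} and \eqref{eq:vector},
\begin{align*}
\Big(\int_{B_1}|\fM f|^pw_{L(p)}\Big)^{1/p}&\lesssim\sum_{\ell\in\Z}\Big(\sum_k2^{-kL(p)}\|\fM P_{ik+\ell}f\|^p_{L^p(B_{2^{-k}})}\Big)^{1/p}\\
&\lesssim\sum_{\ell\in\Z}2^{-\eps|\ell|/p}\|f\|_p\lesssim\|f\|_p .
\end{align*}
This proves Proposition \ref{prop:neg}, and with it Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:lac}}\label{sec:lac}
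Let $d\ge2$. The necessity of the conditions was shown in \S\ref{sec:lower}. The operator $A_1$ is self-adjoint, and it is a contraction on $L^1$ and on $L^\infty$. By Lemma \ref{lem:geom} and duality, for $\rho\le1$,
\begin{equation}\label{eq:A1}
\|A_1(f\one_{B_\rho})\|_\infty\lesssim\rho^N\|f\|_\infty,\qquad\|A_1f\|_{L^1(B_\rho)}\lesssim\rho^N\|f\|_1 .
\end{equation}
Interpolation gives
\[
\|A_1(f\one_{B_\rho})\|_p^p\lesssim\rho^{N(p-1)}\|f\|_p^p,\qquad\|A_1f\|^p_{L^p(B_\rho)}\lesssim\rho^N\|f\|_p^p .
\]
By Lemma \ref{lem:reduction} and the unweighted bound, $M_\lac$ is bounded on $L^p(w_\alpha)$ for $-N<\alpha<N(p-1)$.

It remains to treat $\alpha=-N$ when $m\le d-2$; in particular $d\ge4$. For $p\ge2$ this case is contained in Theorem \ref{thm:main}. Let $1<p<2$, and put
\[
\mathcal S_{q,\ell}(f)=\sum_k2^{kN}\|A_1P_{k+\ell}f\|^q_{L^q(B_{2^{-k}})},
\]
summed over $k\ge\max\{0,-\ell\}$. For the exponent $2$, \eqref{eq:peak} holds with $i=1$ and $L(2)=-N$. So \eqref{eq:vector} gives $\mathcal S_{2,\ell}(f)\lesssim2^{-\eps|\ell|}\|f\|_2^2$.

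Let $\fa$ be an atom of radius $\delta$. By \eqref{eq:A1}, the $k$-th term of $\mathcal S_{1,\ell}(\fa)$ is $O(\min\{1,2^{k+\ell}\delta\})$. If $2^{k+\ell}\delta\ge1$, then by \eqref{eq:Phi} this term is also $O(2^{-k}/\delta)$. At most $|\ell|$ values of $k$ satisfy $2^{-k-\ell}<\delta<2^{-k}$, and the other terms are bounded by two geometric series. Hence $\mathcal S_{1,\ell}(\fa)\lesssim1+|\ell|$. Interpolating as in \S\ref{sec:neg}, we obtain
\[
\mathcal S_{p,\ell}(f)\lesssim(1+|\ell|)^{2-p}\,2^{-\eps(p-1)|\ell|}\|f\|_p^p .
\]
Summing the $p$-th roots over $\ell$ gives $\int_{B_1}|A_1f|^pw_{-N}\lesssim\|f\|_p^p$. Lemma \ref{lem:reduction}(a) completes the proof. \qed

\end{document}
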